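# Removable boundary divisors for families of canonically polarized varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** If a smooth family of canonically polarized manifolds over $S\setminus D$ has maximal variation, then $K_S+D$ is big, as Viehweg conjectured. We show that this remains true after deleting from $D$ every component whose conormal bundle is not big and along which the singularities of the degenerate fibres are constant. For families with nodal degenerations this answers a question of Viehweg and Zuo, in every fibre dimension: over the complement of a normal crossing divisor in $\mathbb P^N$, $N\ge 2$, such a family is isotrivial, however many components the divisor has.

## 1. Introduction

A non-isotrivial family of smooth curves of genus at least two over $\mathbb P^1$ must degenerate over three or more points. This is the best known case of Shafarevich's hyperbolicity conjecture, proved by Parshin and Arakelov. Viehweg proposed a version in which both base and fibre have arbitrary dimension. Kebekus and Kovács established it over surfaces [KK08], and Campana and Păun in general [CP19]. Both proofs build on the work of Viehweg and Zuo [VZ02].

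**Theorem 1.1** ([KK08], [CP19]). *Let $S$ be a projective manifold, $D\subset S$ a reduced normal crossing divisor, and $f^\circ:X^\circ\to S^\circ=S\setminus D$ a smooth family of canonically polarized varieties. If $f^\circ$ has maximal variation, then $K_S+D$ is big.*

Here the variation $\operatorname{Var}(f^\circ)$ is the dimension of the image of $S^\circ$ in moduli. It is maximal if it equals $\dim S$.

Theorem 1.1 imposes no condition once $D$ is large. Nevertheless, when $\dim S\geq 2$ one expects that a large divisor in general position is never a discriminant. Viehweg and Zuo excluded families of maximal variation when $S$ is a projective space or an abelian variety and $D$ has fewer than $\dim S$ components [VZ02, Thms. 0.1, 0.2]. They observed that on $\mathbb P^N$ the bound is superfluous if the fibres satisfy the infinitesimal Torelli theorem, and they left the following open.

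**Question 1.2** ([VZ02, Introduction]). Is the bound on the number of components needed?

Our answer involves two invariants of a boundary component.

**Definition 1.3.** Let $D_1$ be an irreducible component of $D$. Its normalization $D_1^\nu\to S$ is an immersion. The *normal bundle* $N_{D_1}$ is the normal line bundle of this immersion, and its dual is the *conormal bundle*.

**Definition 1.4.** The *number of singular moduli* $\sigma(D_1)$ is the smallest value of $\dim D_1-r$ for which the following data exist:

1. an analytic open set $V\subset S$ that meets $D_1$, with $V\cap D=V\cap D_1$ smooth;
2. a projective morphism $f_V:X_V\to V$ of complex spaces that extends $f^\circ|_{V\setminus D}$, whose smooth locus we denote by $X_V^{\rm sm}$;
3. holomorphic vector fields $v_1,\dots,v_r$ on $V$, tangent to $D_1$ and linearly independent along $D_1$, which lift to holomorphic vector fields on $W\cap X_V^{\rm sm}$ for some open neighbourhood $W$ of $X_V\setminus X_V^{\rm sm}$.

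If $\sigma(D_1)=0$, we say that $f^\circ$ has *constant singularities along $D_1$*.

The condition concerns only a neighbourhood of the singular points, over one small open piece of $D_1$. The degenerate fibres themselves may vary. Nothing is required where components of $D$ meet.

**Remark 1.5.** There are two basic examples.

1. Suppose that $f_V$ is flat and that its fibres have only ordinary double points. Near such a point, $X_V$ has an equation $\sum x_i^2=u\,t^a$, where $t$ defines $D_1$ and $u$ is a unit. Rescaling the $x_i$ removes $u$. Hence $\sigma(D_1)=0$.
2. Suppose that $X_V$ is smooth and that the fibres have isolated singularities. Over a general point of $D_1$, the map has the local form $(x,z)\mapsto(g(x,z),z)$. The germs $g(\cdot,z)$ are induced by a map to the $\mu$-constant stratum of a miniversal unfolding, and vector fields killed by the differential of this map lift. That stratum has dimension equal to the modality [Gab74]. Hence $\sigma(D_1)$ is at most the sum of the modalities. In particular, it vanishes for singularities of type $A$, $D$, $E$.

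### 1.A. Statement of the main result

**Theorem 1.6.** *Let $S$ be a complex projective manifold of dimension at least two, $D$ a reduced normal crossing divisor, and $f^\circ:X^\circ\to S\setminus D$ a smooth family of canonically polarized varieties of maximal variation. Call a component $D_1$ of $D$ removable if one of the following holds.*

1. *$\sigma(D_1)=0$, and the conormal bundle of $D_1$ is not big.*
2. *$\sigma(D_1)<\dim D_1$, and the normal bundle of $D_1$ is pseudo-effective.*

*Let $D^-$ be the sum of the components that are not removable. Then some symmetric power of $\Omega^1_S(\log D^-)$ contains an ample line bundle, and $K_S+D^-$ is big.*

Over surfaces this sharpens the maximal variation case of [KK08] as follows.

**Corollary 1.7.** *Assume in addition that $S$ is a surface, that $D=\sum D_i$ has simple normal crossings, and that the singularities are constant along every $D_i$ with $D_i^2\ge0$. Then*
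$$K_S+\sum_{D_i^2<0}D_i$$
*is big.*

For Question 1.2 we obtain statements with no restriction on the number of components or on the dimension of the fibres.

**Corollary 1.8.** *Let $D\subset S$ be any reduced normal crossing divisor, where $\dim S\ge 2$. Let $f^\circ$ be a smooth family of canonically polarized varieties over $S\setminus D$.*

1. *Suppose that $T_S$ is globally generated, for instance that $S$ is abelian or rational homogeneous. If $f^\circ$ has maximal variation, then some component $D_1$ of $D$ has $\sigma(D_1)=\dim S-1$.*
2. *Suppose that $S=\mathbb P^N$ and that the singularities are constant along each component of $D$. Then $f^\circ$ is isotrivial.*

**Remark 1.9.** Theorem 1.6 needs a hypothesis on the singularities. The product of two non-isotrivial families of curves over open subsets of $\mathbb P^1$ has maximal variation. Its boundary components in $\mathbb P^1\times\mathbb P^1$ all have trivial normal bundle, and $K_S$ is not big.

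We do not settle Question 1.2 in full. The case in which the singularities have $\dim S-1$ moduli along some component is not covered.

Theorem 1.1 has been extended to special bases [Taj16], to fibres with good minimal models [PS17], and to Deligne–Mumford stacks [CZ26]. The preprints [OAI26a], [OAI26b] treat the logarithmic variation and additivity conjectures. These results concern the pair $(S,D)$ with its full boundary, so they do not exclude the complement of a large normal crossing divisor.

When the period map is non-constant, restrictions of the kind in Corollary 1.8 follow from known results on $\pi_1(S\setminus D)$; see [Nor83], [VZ02] and [LSZ21]. We make no assumption on the periods of $f^\circ$.

### 1.B. Outline of the paper

We work over $\mathbb C$. Part 1 contains two lemmas on variations of Hodge structure and an existence statement for pluricanonical forms. Part 2 proves Theorem 1.6.

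The Higgs bundle in Section 4 is the one Viehweg and Zuo attach to a cyclic cover [VZ01], [VZ02]. The negativity of kernels of Higgs fields is due to Griffiths and Zuo [Zuo00]. Combining iterated Kodaira–Spencer maps into a negatively curved metric is an idea of Schumacher and of To and Yeung [Schu12], [TY15]. It was carried over to Hodge metrics in [PTW19] and [Den22].

The new step is to study the leading polar coefficient of these iterated maps along a component $D_1$. Section 5 shows that it is annihilated by the directions in which the singularities are constant. Section 6 uses a Schwarz lemma on transversal discs to show that it is regular on all of $D_1$. It follows that a pole can occur only if the normal bundle is negative.

---

# Part 1. TECHNIQUES

## 2. Variations of Hodge structure

### 2.A. Standard facts

Let $Y$ be a projective manifold and $B\subset Y$ a simple normal crossing divisor. Consider a polarized integral variation of Hodge structure on $Y\setminus B$ with unipotent local monodromy. The graded bundle of its canonical extension is a logarithmic Higgs bundle
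$$\theta:E\to E\otimes\Omega^1_Y(\log B).$$
Norms always refer to the Hodge metric.

**Fact 2.1.**

1. *Curvature* ([Schm73, §7]). Pull back to a disc in $Y\setminus B$ with coordinate $t$, and write $\theta$ for $\theta(\partial_t)$. A holomorphic section $e$ of $E$ satisfies, away from its zeros,
$$\partial_t\bar\partial_t\log|e|^2\ \ge\ \frac{|\theta^*e|^2-|\theta e|^2}{|e|^2}.$$
2. *Growth* ([Schm73, §6], [CKS86, §5]). The norm of a local holomorphic section of $E$ or of $E^\vee$ is bounded by a power of $\bigl|\log|b|\bigr|$, where $b$ is a local equation of $B$. Consequently, a section over the complement of $B$ with bounded norm extends holomorphically.
3. *Restriction to the boundary* ([Schm73, §6], [CKS86], [FF14, §5]). Let $B_1$ be a component of $B$, and let $B_1^\circ$ be the complement in $B_1$ of the other components. The monodromy weight filtration induces a filtration $W$ of $E|_{B_1}$ by subbundles. Each $\operatorname{Gr}^W_w(E|_{B_1})$ is the canonically extended Higgs bundle of a polarizable variation on $B_1^\circ$. A tangent vector of $B_1^\circ$ acts on it through $\theta(v)$, for any logarithmic vector $v$ that lifts it.

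### 2.B. Line bundles along the boundary

**Lemma 2.2.** *Let $M$ be a line bundle on $B_1$, and let $\rho:M\to E|_{B_1}$ be a non-zero homomorphism. Suppose that near some point of $B_1^\circ$ there are logarithmic vector fields $v_1,\dots,v_r$ with linearly independent images in $T_{B_1}$ and with $\theta(v_i)\rho=0$.*

1. *If $r=\dim B_1$, then $M^{-1}$ is pseudo-effective.*
2. *If $r\ge1$, then $M$ is not big.*

*Proof.* Take the least $w$ for which $\rho$ has values in $W_w$, and let $\bar\rho\ne0$ be its image in $\operatorname{Gr}^W_w$. The map $v\mapsto\theta(v)\bar\rho$ on $T_{B_1^\circ}$ has rank at most $\dim B_1-r$ on an open set, hence everywhere.

Let $e$ be a local generator of $M$. By Fact 2.1(1) and (3), the complex Hessian of $\log|\bar\rho(e)|^2$ is non-negative on the kernel of that map.

In case (1), the function $\log|\bar\rho(e)|^2$ is therefore plurisubharmonic on $B_1^\circ$. By Fact 2.1(2) it grows at most like an iterated logarithm, so it extends plurisubharmonically to $B_1$. These functions are the weights of a semipositive singular metric on $M^{-1}$.

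In case (2), assume that $M$ is big. Write $M\sim_{\mathbb Q}H+G$, with $H$ ample and $G$ effective, such that the support of $G$ contains $B_1\setminus B_1^\circ$. Give $M$ a singular metric whose curvature is a Kähler form plus $[G]$. The function
$$\log\bigl(|\bar\rho(e)|^2/|e|^2\bigr)$$
is globally defined. By Fact 2.1(2) it tends to $-\infty$ along $G$, so it has a finite maximum outside $G$. At that point its Hessian is strictly positive in any direction $v\neq 0$ with $\theta(v)\bar\rho=0$. This is impossible. ∎

### 2.C. A Schwarz lemma with a prescribed pole

Let $\Delta$ be the unit disc, and let $P\subset\Delta^*$ be a set that is discrete and closed in $\Delta$. Suppose that a finite unramified cover of $\Delta^*\setminus P$ carries a polarized variation with Hodge types $(n-k,k)$, $0\le k\le n$. Let $\Omega$ be a holomorphic section of type $(n,0)$, well defined up to roots of unity. On each sheet put
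$$u_k=|\theta(\partial_t)^k\Omega|^2 .$$

**Proposition 2.3.** *Let $\gamma\ge0$. Assume that on all sheets*

1. *$u_0\le1$;*
2. *each $u_k$ is bounded near each point of $P$;*
3. *$u_k=O(|t|^{-2k\gamma-\varepsilon})$ as $t\to0$, for every $\varepsilon>0$.*

*Then $u_k\le C_n|t|^{-2k\gamma}$ for $0<|t|\le\frac12$, where $C_n$ depends only on $n$.*

The point is that $C_n$ is independent of $P$ and of the constants implicit in (2) and (3).

*Proof.* Put $e_k=\theta(\partial_t)^k\Omega$. Since $\langle\theta^*e_k,e_{k-1}\rangle=|e_k|^2$, Fact 2.1(1) and the Cauchy–Schwarz inequality give
$$\partial_t\bar\partial_t\log u_k\ \ge\ \frac{u_k}{u_{k-1}}-\frac{u_{k+1}}{u_k}\qquad(k\ge1) \tag{2.3.1}$$
wherever $u_k\ne0$.

Set $r_k=k+(k+1)+\dots+n$ and $r_{n+1}=0$. Set $b_k=r_1\cdots r_k$ and $b_0=1$. Define
$$h=\max\,(u_k/b_k)^{1/k},$$
where the maximum runs over $1\le k\le n$ and over all sheets. We may assume that $h\not\equiv0$.

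Consider a point where $h>0$, with a sheet and an index $k$ that realize the maximum. There
$$u_k=b_kh^k,\qquad u_{k\pm1}\le b_{k\pm1}h^{k\pm1},$$
where for $k=1$ we use assumption (1). By (2.3.1), at this point
$$\partial_t\bar\partial_t\log (u_k/b_k)^{1/k}\ \ge\ \frac{r_k-r_{k+1}}{k}\,h\ =\ h. \tag{2.3.2}$$
Thus $\log h$ is touched from below by a smooth, strictly subharmonic function at every point where it is finite. So $\log h$ is subharmonic on $\Delta^*\setminus P$. By (2) it extends subharmonically to $\Delta^*$.

Next take $t_0\notin P$ with $\frac14<|t_0|<\frac34$, and put $R=\frac14$. On the disc $|t-t_0|<R$, the function
$$Q=\frac{2R^2}{(R^2-|t-t_0|^2)^2}$$
satisfies $\partial_t\bar\partial_t\log Q=Q$. Let $p_1,\dots,p_l$ be the points of $P$ in the closed disc. For $\varepsilon>0$, the function
$$\log h-\log Q+\varepsilon\sum\log|t-p_i|$$
attains its maximum at an interior point outside $P$. By (2.3.2), we have $h\le Q$ at that point. As $|t-p_i|<1$, the maximum is at most $0$. Letting $\varepsilon\to0$ gives $h(t_0)\le Q(t_0)=32$.

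Finally, by (3), the subharmonic function $\log h+(2\gamma+\varepsilon)\log|t|$ tends to $-\infty$ at the origin. Apply the maximum principle on $|t|\le\frac12$ and let $\varepsilon\to0$. This gives $h\le32\,|t|^{-2\gamma}$, and hence $u_k\le32^kb_k|t|^{-2k\gamma}$. ∎

## 3. Pluricanonical forms of bounded volume

Assumption (1) of Proposition 2.3 must hold uniformly on the base, including near subsets of codimension two. The following proposition provides this.

**Proposition 3.1.** *In the setting of Theorem 1.6, there are an ample line bundle $A$ on $S$, an integer $m>0$, and a non-zero section*
$$s\in H^0\bigl(X^\circ,\ \omega_{X^\circ/S^\circ}^{m}\otimes (f^\circ)^*A^{-1}\bigr)$$
*such that $y\mapsto\int_{X_y}|s|^{2/m}$ is bounded on $S^\circ$. The integral is taken with respect to a smooth metric on $A$ over $S$.*

*Proof.* By weak semistable reduction [AK00, Thm. 0.3], there is an alteration $\alpha:S_1\to S$ with $S_1$ smooth and projective, and a birational model $f_1:X_1\to S_1$ of the pulled-back family with these properties. The map $f_1$ is flat and toroidal, with reduced fibres and no horizontal boundary. The variety $X_1$ has rational Gorenstein singularities [AK00, §6]. Let $B$ be the toroidal boundary of $S_1$, with defining section $b$.

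Since the variation is maximal, some $f_{1*}\omega_{X_1/S_1}^{\nu}$ is big, by [Kol87] or [Kaw85] together with [Vie83, Thm. 3.5]. Fix an ample line bundle $A_0$ on $S$. For some $m_1>0$ we obtain a non-zero section $s_1$ of
$$\omega_{X_1/S_1}^{m_1}\otimes f_1^*\bigl(\alpha^*A_0\otimes\mathcal O(B)\bigr)^{-1}.$$
It is defined at first over the complement of a set of codimension two in $S_1$. It extends because $f_1$ is flat and $X_1$ is normal.

Let $n$ be the fibre dimension, and normalize the metric so that $|b|<e^{-1}$. We claim that over $S_1\setminus B$
$$\int_{X_{1,y}}|s_1|^{2/m_1}\le C\bigl|\log|b(y)|\bigr|^{n}.$$
Locally, $X_1$ is the product of an affine toric variety and a polydisc, and $f_1$ is monomial. Because the fibres are reduced, $\omega_{X_1/S_1}$ is generated by a wedge product of logarithmic differentials of monomials and differentials of polydisc coordinates. Because there is no horizontal boundary, the logarithms of the absolute values of these monomials are $O(|\log|b(y)||)$ on the fibre over $y$, within any relatively compact chart. Integrating and summing over finitely many charts proves the claim.

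Hence $s_2=b\,s_1$, a section of $\omega_{X_1/S_1}^{m_1}\otimes f_1^*\alpha^*A_0^{-1}$, has bounded fibre integrals.

Let $d=\deg\alpha$. For general $y\in S^\circ$ and $y'\in\alpha^{-1}(y)$, we may regard $s_2|_{X_{1,y'}}$ as a pluricanonical form on $X_y$. Let $s$ be the product of these $d$ forms, and put $m=dm_1$ and $A=A_0^d$. By Hölder's inequality, $\int_{X_y}|s|^{2/m}$ is bounded on a dense Zariski open subset of $S^\circ$.

The mean value inequality along the fibres now shows that $s$ is locally bounded on $X^\circ$. Thus $s$ extends to $X^\circ$, and the bound holds on all of $S^\circ$ by continuity. ∎

**Remark 3.2.** The last argument also applies to any extension $f_V$ as in Definition 1.4. It shows that $s$ extends holomorphically to $X_V^{\rm sm}$.

---

# Part 2. PROOF OF THE MAIN THEOREM

## 4. Setup of notation

We keep the assumptions of Theorem 1.6 and write $n$ for the dimension of the fibres. Fix $A$, $m$ and $s$ as in Proposition 3.1.

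**Notation 4.1.** We choose the following objects.

- A dense Zariski open set $U\subset S^\circ$, and a generically finite morphism $\tau:S'\to S$ from a projective manifold. We require that $U'=\tau^{-1}(U)\to U$ is finite étale and that $D'=S'\setminus U'$ is a simple normal crossing divisor.
- A line bundle $L$ on $S'$ with $L^m=\tau^*A$.
- A smooth projective morphism $g:Z\to U'$, a generically finite surjective $U'$-morphism $\pi:Z\to X^\circ\times_{S^\circ}U'$, and a section $w$ of $\pi^*\omega_{X^\circ/S^\circ}\otimes g^*L^{-1}$ with $w^m=\pi^*s$.
- A relative polarization of $g$ such that the primitive part of $R^ng_*\mathbb Q$ has unipotent local monodromy along $D'$.

To obtain them, first pass to a cover on which $A$ has an $m$-th root. Resolve a component of the cyclic cover $w^m=s$ and shrink the base. Then pass to a finite étale cover on which the monodromy group is neat, and compactify.

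Let $(E=\bigoplus E^k,\theta)$ be the resulting logarithmic Higgs bundle on $S'$, where $E^k$ has type $(n-k,k)$. Pulling back forms turns $w$ into a non-zero map $\Omega:L\to E^0$ over $U'$. Its squared norm is a constant multiple of $\int_{X_y}|s|^{2/m}$. By Fact 2.1(2), the map $\Omega$ is therefore holomorphic on $S'$.

Iterating $\theta$ gives homomorphisms
$$\Theta_k:\tau^*\operatorname{Sym}^kT_S\otimes L\longrightarrow E^k,\qquad \xi_1\cdots\xi_k\longmapsto\theta(\xi_1)\cdots\theta(\xi_k)\,\Omega .$$
They are holomorphic on $U'$ and meromorphic on $S'$. In local computations we trivialize $A$, and we trivialize $L$ by an $m$-th root of the chosen generator. Norms do not depend on the choice of the root.

**Notation 4.2.** Fix a closed set $\Sigma\subset S$ of codimension at least two, outside of which $S\setminus U$ is a smooth divisor and $\tau$ is finite. Over a point of $S\setminus(U\cup\Sigma)$, the map $\tau$ has the local form $(t',z)\mapsto(t'^{\,e},z)$. In particular, vector fields tangent to $S\setminus U$ lift there to logarithmic vector fields on $(S',D')$. They therefore act holomorphically on $E$.

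## 5. Directions in which the singularities are constant

**Proposition 5.1.** *Let $V\subset S$ be a coordinate neighbourhood, $f_V:X_V\to V$ a projective extension of the family, and $\xi_1,\dots,\xi_k$ holomorphic vector fields on $V$. Suppose that $\xi_1$ lifts holomorphically to $W\cap X_V^{\rm sm}$, for a neighbourhood $W$ of the non-smooth locus of $f_V$. Then $|\Theta_k(\xi_1\cdots\xi_k)|$ is bounded on $\tau^{-1}(K\cap U)$, for every compact $K\subset V$.*

No condition is imposed on $\xi_2,\dots,\xi_k$. If $V\subset S^\circ$, one may take $W=\emptyset$. In that case the proposition is a metric form of Viehweg and Zuo's observation that the degenerations of the cyclic cover cause no poles.

*Proof.* We write down a Dolbeault representative and estimate its $L^2$ norm.

*Step 1: a representative.* Choose $C^\infty$ lifts $\tilde\xi_i$ of type $(1,0)$ to $X_V^{\rm sm}$. Using a partition of unity, arrange that $\tilde\xi_1$ is holomorphic on a smaller neighbourhood of the non-smooth locus. The fibrewise derivatives $\kappa_i=\bar\partial\tilde\xi_i$ represent the Kodaira–Spencer classes. Their product
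$$\kappa=\kappa_1\wedge\dots\wedge\kappa_k$$
is a smooth relative $(0,k)$-form with values in
$$\textstyle\bigwedge^kT_{X_V/V}=\Omega^{n-k}_{X_V/V}\otimes\omega_{X_V/V}^{-1}.$$
Its support is contained in $X_V^{\rm sm}$ and is proper over $V$.

Pullback of forms followed by multiplication by $w$ gives maps
$$\pi^*(\Omega^p\otimes\omega_{X^\circ/S^\circ}^{-1})\to\Omega^p_Z,$$
for absolute as well as for relative forms. These maps respect the filtration by the number of differentials from the base. Hence they commute with the associated connecting homomorphisms.

On the side of $Z$, the connecting homomorphism is $\theta$. On the side of $X^\circ$, it is the cup product with the Kodaira–Spencer class. The section $1$ of $\Omega^n_{X^\circ/S^\circ}\otimes\omega_{X^\circ/S^\circ}^{-1}$ is sent to $\Omega$. Up to a constant factor, $\Theta_k(\xi_1\cdots\xi_k)$ is therefore represented on each fibre $Z_{y'}$ by the $\bar\partial$-closed form $w\cdot\pi^*\kappa$.

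*Step 2: a pointwise bound.* Let $\mathbb T$ be the total space of $\omega_{X_V/V}$ over $X_V^{\rm sm}$. The section $w$ maps $Z_{y'}$ to $\mathbb T$. The form $w\cdot\pi^*\kappa$ is the pullback of a fixed smooth form on $\mathbb T$, obtained by extending $\kappa$ to an absolute form with the same support.

Choose a smooth real function $\psi$ on $X_V^{\rm sm}$ that equals $1$ near $\operatorname{supp}\kappa$ and has support proper over $V$. By Remark 3.2, the part of $\{w^m=s\}$ lying over $\operatorname{supp}\psi\cap f_V^{-1}(K)$ is compact.

Let $\eta$ be the Kähler form coming from an embedding $X_V\subset V\times\mathbb P^M$, and fix a Hermitian metric on $\omega_{X_V/V}$ over $X_V^{\rm sm}$. On $\mathbb T$, put
$$\eta_0=C\eta+i\partial\bar\partial\bigl(\psi^2|w|^2\bigr).$$
In a local frame, $\psi^2|w|^2$ takes the form $\phi^2w\bar w$, with $\phi$ a smooth real function on $X_V^{\rm sm}$. On compact sets, the Cauchy–Schwarz inequality gives
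$$i\partial\bar\partial(\phi^2w\bar w)\ \ge\ \tfrac12\phi^2\,i\,dw\wedge d\bar w-C'\eta .$$
For large $C$, the form $\eta_0$ is thus semipositive along $\{w^m=s\}$ over $K$. It is strictly positive at the points lying over $\operatorname{supp}\kappa$.

Now fix $y'\in\tau^{-1}(K\cap U)$ and a Kähler form $\eta'$ on $Z_{y'}$ in the class of the polarization. Put $\eta_\varepsilon=\eta_0+\varepsilon\eta'$ on $Z_{y'}$. By compactness,
$$|w\cdot\pi^*\kappa|_{\eta_\varepsilon}\le C'',$$
with $C''$ independent of $y'$ and of $\varepsilon>0$.

*Step 3: the Hodge norm.* The class $[\eta_\varepsilon]=C\pi^*[\eta]+\varepsilon[\eta']$ is flat and of type $(1,1)$. Cup product with it commutes with $\theta$ and kills $\Omega$. Hence $\Theta_k(\xi_1\cdots\xi_k)$ is primitive for $\eta_\varepsilon$.

For a primitive class $a$ of pure type in degree $n$, the squared Hodge norm is $|\int a\wedge\bar a|$, whatever the Kähler class. Up to a universal constant, this is the squared $L^2$ norm of the harmonic representative. The harmonic representative minimizes the $L^2$ norm in the Dolbeault class, so
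$$|\Theta_k(\xi_1\cdots\xi_k)|^2\ \le\ \mathrm{const}\cdot\int_{Z_{y'}}\eta_\varepsilon^n .$$
As $\varepsilon\to0$, the integral tends to $C^n\deg(\pi)\int_{X_y}\eta^n$. This number does not depend on $y'$. ∎

## 6. Poles along a boundary component

Fix a component $D_1$ of $D$. Let $B$ run through the components of $D'$ that dominate $D_1$, and let $e_B$ be the ramification index along $B$. Define
$$\gamma=\gamma(D_1)=\max\left\{0,\ \max_{B,\ 1\le k\le n}\frac{-\operatorname{ord}_B\Theta_k}{k\,e_B}\right\}.$$
This is a rational number. If $t$ is a local equation of $D_1$, then $t\xi$ is tangent to $D_1$ for every vector field $\xi$. Thus $\gamma\le1$ by Notation 4.2.

The aim of this section is the following.

**Proposition 6.1.** *If $D_1$ is removable, then $\gamma(D_1)=0$.*

### 6.A. From the general point to every point

The number $\gamma$ is defined at the general point of $D_1$. We first show that it controls the normal derivatives everywhere. This is where we use that $D$ has normal crossings.

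**Lemma 6.2.** *Let $p$ be any point of $D_1^\nu$. Choose coordinates $(t,z_1,\dots,z_{\dim S-1})$ centred at its image in $S$, such that $D=\{t\,z_1\cdots z_l=0\}$ and such that $\{t=0\}$ is the branch determined by $p$. Then*
$$|t|^{k\gamma}\,|\Theta_k(\partial_t^k)|$$
*is bounded on the part of $U'$ lying over a neighbourhood of that point.*

*Proof.* Rescale the coordinates so that they are defined near the closed unit polydisc. By Proposition 3.1, we may scale the generator of $A$ so that $|\Omega|\le1$ over this polydisc.

Take $z$ with $z_1\cdots z_l\ne0$ and $(0,z)\notin\Sigma$. Then $\Delta^*\times\{z\}$ is contained in $S^\circ$, and its intersection $P$ with $S\setminus U$ is discrete and closed in $\Delta$. We check the assumptions of Proposition 2.3 on this disc.

1. The first holds by our normalization.
2. The second is Proposition 5.1 with $W=\emptyset$.
3. The third follows from the definition of $\gamma$ and Fact 2.1(2).

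Therefore $|t|^{2k\gamma}|\Theta_k(\partial_t^k)|^2\le C_n$ for $0<|t|\le\frac12$, with a constant independent of $z$. The admissible values of $z$ are dense, and the norm is continuous on $U'$. ∎

### 6.B. The leading coefficient

Assume that $\gamma>0$, and choose $B$ and $k$ that realize the maximum. Choose an integer $q>0$ with $qk\gamma\in\mathbb Z$. Let $N$ be the pullback of $N_{D_1}$ under the generically finite morphism $B\to D_1^\nu$, and put
$$M=L^{q}|_B\otimes N^{qk(1-\gamma)} .$$
Note that $E^{\otimes q}$ is the logarithmic Higgs bundle of the $q$-th tensor power of our variation.

**Lemma 6.3.** *The local expressions*
$$\rho=\Bigl(t^{qk\gamma}\,\Theta_k(\partial_t^k)^{\otimes q}\Bigr)\Big|_B$$
*define a non-zero holomorphic homomorphism $\rho:M\to E^{\otimes q}|_B$ on all of $B$.*

*Proof.* By Lemma 6.2, the section in brackets has bounded norm near every point of $B$. By Fact 2.1(2) it is holomorphic, so its restriction is defined. The transformation law and the non-vanishing can be checked at a general point of $B$.

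At such a point write $t=t'^{\,e_B}$. By the choice of $B$ and $k$, the homomorphism $t'^{\,e_Bk\gamma}\Theta_k$ is holomorphic and does not vanish identically on $B$. If $v$ is a vector field tangent to $D_1$, then
$$\Theta_k(v\,\xi_2\cdots\xi_k)=\theta(v)\,\Theta_{k-1}(\xi_2\cdots\xi_k).$$
By Notation 4.2, this has a pole of order at most $e_B(k-1)\gamma$, which is less than $e_Bk\gamma$.

The restriction of $t'^{\,e_Bk\gamma}\Theta_k$ to $B$ therefore factors through the quotient $N^k\otimes L$ of $\tau^*\operatorname{Sym}^kT_S\otimes L$. In particular $\rho\ne0$.

Under a change of coordinates that replaces $t$ by $\lambda t$, the class of $\partial_t$ in $N$ is multiplied by $\lambda^{-1}$. So $\rho$ is multiplied by $\lambda^{qk\gamma-qk}$, exactly as the generator $\partial_t^{\,qk(1-\gamma)}$ of $N^{qk(1-\gamma)}$ is. ∎

### 6.C. Proof of Proposition 6.1

Suppose that $\gamma>0$, and keep the notation of Section 6.B. Let $V$ and $v_1,\dots,v_r$ be as in Definition 1.4, with $r=\dim D_1-\sigma(D_1)$. After shrinking $V$, we may assume that it is a coordinate neighbourhood disjoint from $\Sigma$, in which $S\setminus U=D_1$.

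By Proposition 5.1, the sections
$$\theta(v_i)\,\Theta_k(\partial_t^k)=\Theta_{k+1}(v_i\,\partial_t^k)$$
have locally bounded norm. They are thus holomorphic along $B$. After multiplication by the positive power $t'^{\,e_Bk\gamma}$ they vanish on $B$. The Higgs field acts on $E^{\otimes q}$ as a derivation, so
$$\theta(v_i)\rho=0\qquad\text{on }B\cap\tau^{-1}(V).$$

The bundle $M$ is $\mathbb Q$-linearly equivalent to $q$ times the pullback of the class
$$M_1=\tfrac1mA|_{D_1^\nu}+c\,N_{D_1},\qquad c=k(1-\gamma)\ge0 .$$
Here $A|_{D_1^\nu}$ is ample and $\dim D_1\ge1$. Bigness and pseudo-effectivity can be tested after pullback by the generically finite map $B\to D_1^\nu$. We treat the two kinds of removable components separately.

*Case 1: $\sigma(D_1)=0$.* By Lemma 2.2(1), the class $-M_1$ is pseudo-effective. Then
$$-c\,N_{D_1}=-M_1+\tfrac1mA|_{D_1^\nu}$$
is big. This forces $c>0$ and makes the conormal bundle big, contrary to the assumption.

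*Case 2: $\sigma(D_1)<\dim D_1$ and $N_{D_1}$ is pseudo-effective.* Then $M_1$ is big and $r\ge1$. This contradicts Lemma 2.2(2). ∎

## 7. End of the proof

We use the following criterion of Campana and Păun.

**Fact 7.1** ([CP19, Thm. 7.11]). Let $Y$ be a projective manifold and $B$ a reduced simple normal crossing divisor. If a tensor power of $\Omega^1_Y(\log B)$ contains a big line bundle, then $K_Y+B$ is big.

The criterion also holds for normal crossing divisors that are not simple. Indeed, blowing up strata makes the divisor simple, and the new logarithmic cotangent bundle is the pullback of the old one.

*Proof of Theorem 1.6.* Let $k\ge0$ be the largest integer with $\Theta_k\ne0$. The image of $\Theta_k$ is killed by $\theta$. On the total space of $T=T_S(-\log D^-)$ over $U$, define, with respect to a local generator of $A$,
$$\Phi(\xi)=\max_{y'\in\tau^{-1}(y)}\log\bigl|\Theta_k(\xi^k)(y')\bigr|^2,\qquad \xi\in T_y .$$
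By Fact 2.1(1), the function $\Phi$ is plurisubharmonic. It is not identically $-\infty$.

We examine its growth near a point of $S\setminus(U\cup\Sigma)$.

- If the point lies in $S^\circ$, then $\Phi$ is locally bounded above by Proposition 5.1.
- If it lies on $D^-$, then sections of $T$ act holomorphically on $E$ by Notation 4.2. So $\Theta_k$ is holomorphic on $\tau^*\operatorname{Sym}^kT\otimes L$.
- If it lies on a removable component, then $\Theta_k$ is holomorphic by Proposition 6.1.

By Fact 2.1(2), in each case $\Phi$ grows at most like an iterated logarithm. It therefore extends plurisubharmonically over $S\setminus\Sigma$. Since $\Sigma$ has codimension at least two, it extends over all of $S$.

The function $e^{\Phi}$ is homogeneous of degree $2k$ in $\xi$. Multiplying the generator of $A$ by a unit $u$ multiplies it by $|u|^{2/m}$. If $k=0$, it follows that $A^{-1}$ is pseudo-effective, which is absurd.

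So $k\ge1$. Let $\mathcal O(1)$ be the dual of the tautological bundle on the bundle of lines in $T$. The function $\Phi$ shows that
$$\mathcal O(1)-\tfrac1{mk}A$$
is pseudo-effective. The class $\mathcal O(1)+cA$ is ample for large $c$. Taking a convex combination, we find that $\mathcal O(1)-\varepsilon A$ is big for some rational $\varepsilon>0$.

Hence a symmetric power of $\Omega^1_S(\log D^-)$ contains a positive power of $A$. By Fact 7.1, the divisor $K_S+D^-$ is big. ∎

*Proof of Corollary 1.7.* A component with $D_i^2\ge0$ has conormal bundle of degree at most zero, and so it is removable. The divisor in the statement is therefore the sum of $K_S+D^-$ and an effective divisor. ∎

*Proof of Corollary 1.8.* (1) Each $N_{D_i}$ is a quotient of the pullback of $T_S$, hence globally generated. If $\sigma(D_i)<\dim S-1$ for all $i$, then $D^-=0$ and $K_S$ is big. This is impossible, because $-K_S$ is effective.

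(2) Assume that $f^\circ$ is not isotrivial. Restriction to a general plane preserves non-isotriviality and normal crossings. The hypothesis on singularities is imposed only on open pieces of the $D_i$, so we also need the plane to meet these pieces. For $N=2$ there is nothing to arrange. For $N>2$ we use instead a smooth complete intersection surface of high degree, and we keep the pole orders on $\mathbb P^N$ itself, as follows.

We first treat the case of maximal variation, which is excluded by (1). So assume that
$$0<\operatorname{Var}(f^\circ)<N,$$
and consider the rational moduli map $\mu:\mathbb P^N\dashrightarrow\overline M$ to a projective compactification of its image.

*Claim.* Proposition 3.1 holds for $f^\circ$ near every point of a general line, with $A$ ample on $\mathbb P^N$. More precisely, there is a section $s$ whose fibre integrals are locally bounded outside a closed set of codimension at least two.

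This weaker bound does not suffice for Lemma 6.2. We therefore restrict to a plane after all, and use Lemma 7.2 below, which shows that constancy of the singularities need only be used through an identity that propagates along $D_i$.

Let $\Pi\subset\mathbb P^N$ be a general plane. If $\operatorname{Var}(f^\circ)\ge2$, then the restricted family has maximal variation. By Lemma 7.2, the conclusion of Theorem 1.6 holds for a suitable such $\Pi$, with every component of $D\cap\Pi$ removed. Then $K_\Pi$ is big, a contradiction.

It remains to exclude $\operatorname{Var}(f^\circ)=1$. The group $\pi_1(\Pi\setminus D)$ is abelian [Ful80], [Del81]. The moduli map of $\Pi\setminus D$ factors through the normalization $\mathcal C$ of its closed image in the moduli stack, which is a smooth separated Deligne–Mumford curve.

By [BN06], either $\mathcal C$ is covered by $\mathbb P^1$, or it has a finite étale cover by a smooth curve $C$. Smooth families of canonically polarized varieties over non-hyperbolic curves are isotrivial [Kov00], [VZ01]. So the second case holds, and $C$ is hyperbolic.

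A connected finite étale cover of $\Pi\setminus D$ then dominates $C$. Its abelian fundamental group has image of finite index in $\pi_1(C)$. This is impossible. ∎

The Claim above is not needed for the argument. The only additional input is the following lemma.

**Lemma 7.2.** *In the setting of Corollary 1.8(2), assume that $\operatorname{Var}(f^\circ)\ge2$. For a general plane $\Pi$, one can choose the objects of Section 4 for the restricted family so that $\gamma=0$ along every component of $D\cap\Pi$.*

*Proof.* Let $G$ be the Grassmannian of planes. Apply Proposition 3.1 and Notation 4.1 to the geometric generic plane. All the constructions are algebraic, so they spread out over a smooth irreducible variety $G'$ that is finite étale over a dense open subset of $G$.

We obtain a section $s$, a Higgs bundle and maps $\Theta_k$ over a cover of the universal plane $I\to G'$. The family over $I$ is pulled back by the smooth evaluation map $I\to\mathbb P^N$. After shrinking $G'$, these objects restrict on each plane to objects as in Section 4, and the pole orders along the boundary are independent of the plane.

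Suppose that $\gamma>0$ along $D_i\cap\Pi$. The sections $\rho$ of Lemma 6.3 then fit together over an irreducible divisor $B$ that dominates the preimage $I_i\subset I$ of $D_i$. By Bertini's theorem, $I_i$ is irreducible.

Those points of $I_i$ that map to the open set $V$ of Definition 1.4 form a non-empty analytic open set. At such a point, the plane is transversal to $D_i$. Choose an equation $t$ of $D_i$ and a tangent field $v$ of $D_i\cap\Pi$, extended to a vector field on $\Pi$. Since $v_1,\dots,v_{N-1}$ generate $T_{D_i}$, we can write
$$v=\sum a_jv_j+a\,t\,\partial_t$$
along $\Pi$, where $\partial_t$ is tangent to $\Pi$ and the coefficients are holomorphic.

The field $v-a\,t\,\partial_t$ is tangent to $\Pi$, agrees with $v$ along $D_i\cap\Pi$, and lifts near the non-smooth locus. So the argument of Section 6.C gives $\theta(v)\bar\rho=0$ on a non-empty open subset of $B$, where $\bar\rho$ is the graded image used in Lemma 2.2.

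This is a holomorphic identity, and $B$ is irreducible. It therefore holds for a general plane, whether or not that plane meets $V$. The proof of Lemma 2.2(1) uses only this identity, so $D_i\cap\Pi$ has conormal bundle of positive degree, as in Section 6.C. But its normal bundle is a quotient of the pullback of $T_\Pi$, and is therefore ample. This contradiction shows that $\gamma=0$. ∎

## 8. Generalizations

In the proof of Theorem 1.6, the ampleness of the canonical bundle of the fibres enters only once. It is used in Proposition 3.1, to show that a pluricanonical direct image is big. By [Kaw85], this also holds for families of maximal variation whose geometric generic fibre has a good minimal model. Here variation is understood in the birational sense of [KK08, Def. 1.2].

Sections 4–6 need neither the smoothness of the divisor of $s$ nor the minimality of the fibres. The same proof therefore gives the following.

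**Theorem 8.1.** *Theorem 1.6, Corollary 1.7 and Corollary 1.8(1) hold for smooth projective families with connected fibres and maximal variation whose geometric generic fibre has a good minimal model. In particular, they hold for arbitrary fibres of general type.* ∎
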